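\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Maximal transient amplification in the elliptic ensemble:\\ from strong to weak non-normality at the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable linear system $\dot x=(X-\mu)x$ can amplify a perturbation by the factor $\cG(\mu)=\sup_{t\ge0}\|e^{t(X-\mu)}\|$ before it decays. We determine this factor near the stability threshold for real and complex elliptic random matrices. Write $\mu=w+\tau/w$, where $\tau\in[0,1]$ is the correlation parameter, and $K^2=(w^2-\tau^2)/(w^2-1)$. We prove that $\cG(\mu)\le(1+\eta)K$, with an exponential tail bound that is uniform in $\tau$ and effective down to the scale of the rightmost eigenvalue. The constant $K$ is asymptotically exact whenever it is large, and it matches known values of the condition number of an eigenvalue located at $\mu$. At the edge of stability, the amplification is bounded in the regime of weak non-normality $N(1-\tau)^3=O(1)$ and diverges outside it, reaching the order $(N/\log N)^{1/4}$ for Ginibre matrices. The asymptotics extend to regular networks and, for fixed $\tau<1$, to symmetrically distributed sub-Gaussian entries.
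\end{abstract}

\section{Introduction}

Since the work of May~\cite{May}, large complex systems near an equilibrium have been modelled by $\dot x=(X-\mu)x$, with a random $N\times N$ matrix $X$ and a damping rate $\mu$. The rightmost eigenvalue of $X$ decides whether perturbations eventually decay. If $X$ is not normal, they may first grow. The size of this transient is measured by
\begin{equation}
\cG(\mu)=\sup_{t\ge0}\|e^{t(X-\mu)}\|,
\end{equation}
where $\|\cdot\|$ is the operator norm~\cite{TE}. For normal matrices $\cG$ equals $1$ throughout the stable phase.

Transients are one of the main reasons to study the non-orthogonality of eigenvectors. Its basic measure is the self-overlap $O_{ii}=\langle L_i|L_i\rangle\langle R_i|R_i\rangle$ of biorthogonal left and right eigenvectors, which is the squared condition number of the eigenvalue. Its mean was studied by Chalker and Mehlig~\cite{CM}, and its distribution was found in~\cite{BD,Fyodorov,FT}.

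The standard model with a tunable departure from normality is the elliptic ensemble
\begin{equation}\label{eq:model}
X=\frac{\sqrt{1+\tau}}2\,(G+G^*)+\frac{\sqrt{1-\tau}}2\,(G-G^*),\qquad \tau\in[0,1],
\end{equation}
where $G$ has independent real or complex centred Gaussian entries of variance $1/N$. The spectrum fills an ellipse whose rightmost point is $1+\tau$. Near this point the relevant parameter is
\[
b^2=(1-\tau)N^{1/3}.
\]
For fixed $b$, Tarnowski~\cite{Tarnowski} computed the limiting joint density of a real eigenvalue $1+\tau+\zeta N^{-2/3}$ and its self-overlap. If the overlap is written as $1+b^2/y$, this density is a polynomial in $y$, with coefficients depending on $\zeta$ and $b$, multiplied by
\begin{equation}\label{eq:Tarn}
\exp\left(\zeta y-\tfrac12b^2y^2-\tfrac13y^3\right).
\end{equation}
Thus the overlaps remain of order one in this regime, called weak non-normality.

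Such results do not determine $\cG$, since the eigenvector expansion of $e^{tX}$ involves large cancellations. Work on the dynamics has concentrated on random initial conditions, that is, on the Frobenius norm~\cite{CM,Grela}. Erd\H os, Kr\"uger and Renfrew~\cite{EKR} proved its power-law decay at the threshold for times $t\le N^c$. Recent papers treat the Frobenius norm of large Ginibre powers~\cite{SD} and the stationary covariance near instability~\cite{Feng}.

Less is known about the worst initial condition. Bondanelli and Ostojic~\cite{BO} noted that the maximal amplification of a random network was accessible only numerically. For fixed $t$, strong convergence~\cite{HT} reduces $\|e^{tX}\|$ to a norm in free probability. There, powers and resolvents of the circular operator, which corresponds to $\tau=0$, are well understood~\cite{Oravecz,KS,HKS}. At the edge of stability, however, the peak occurs at times that grow as a power of $N$, and this reduction does not apply.

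\section{Statement and discussion of the main results}

For $w>1$ define
\begin{equation}\label{eq:param}
\mu=\mu(w)=w+\frac\tau w,\qquad K=K(w)=\sqrt{\frac{w^2-\tau^2}{w^2-1}},\qquad \cN=N(w-1)^2(w-\tau).
\end{equation}
Every damping rate $\mu>1+\tau$ corresponds to exactly one $w>1$. The first result is a non-asymptotic bound that covers all times at once.

\begin{theorem}\label{th:upper}
Let $X$ be the real or complex elliptic matrix \eqref{eq:model}. For every $\eta>0$ there are $c,C>0$, depending only on $\eta$, such that for all $N\ge1$, $\tau\in[0,1]$ and $w\in(1,2]$,
\begin{equation}\label{eq:upper}
\P\big(\cG(\mu)>(1+\eta)K\big)\le CK^{C}e^{-c\cN}.
\end{equation}
\end{theorem}

Since $\cG\ge1$, this determines the order of $\cG$ when $K$ is bounded and $\cN\to\infty$. When $K$ is large, the constant is exact, and we also obtain the growth of the propagator in time.

\begin{theorem}\label{th:sharp}
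Let $N\to\infty$, with $\tau$, $w$ and $t$ allowed to depend on $N$. The following limits hold in probability.
\begin{enumerate}
\item[(i)] If $K\to\infty$ and $\cN/\log K\to\infty$, then $\cG(\mu)/K\to1$.
\item[(ii)] If $\xi:=(1-\tau)^2t\to\infty$ and $(1-\tau)t^2\log\xi=o(N)$, then
\begin{equation}\label{eq:profile}
\frac{\|e^{t(X-1-\tau)}\|^2}{(1+\tau)(1-\tau)^2\,t}\longrightarrow e .
\end{equation}
\end{enumerate}
The lower bounds in (i) and (ii) remain true when the logarithms are dropped from the hypotheses.
\end{theorem}

For fixed $\tau<1$, formula \eqref{eq:profile} holds for $1\ll t\ll\sqrt{N/\log N}$. At the threshold $\mu=1+\tau$, the squared norm of the worst trajectory therefore grows like $t$, while that of a typical trajectory decays like $t^{-1/2}$~\cite{EKR}.

We now specialize to the edge of stability.

\begin{corollary}\label{th:edge}
Let $\eta\in(0,1)$ and $b^2=(1-\tau)N^{1/3}$.
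\begin{enumerate}
\item[(a)] Fix $b\ge0$ and $\zeta>0$. Let $\mu=1+\tau+\zeta N^{-2/3}$, and let $y>0$ solve $y(y+b^2)=\zeta$. Then
\[
\limsup_{N\to\infty}\P\Big(\cG(\mu)^2>(1+\eta)\big(1+b^2/y\big)\Big)\le C\big(1+b^2/y\big)^Ce^{-cy\zeta}.
\]
\item[(b)] Let $b\to\infty$ and $\mu=1+\tau+R\sqrt{(1-\tau)N^{-1}\log b}$, with a fixed $R\ge R_0(\eta)$. Then, with probability tending to one,
\[
1-\eta\le \cG(\mu)^2\Big/\left(\frac{1+\tau}{2R}\,\frac{b^3}{\sqrt{\log b}}\right)\le1+\eta .
\]
\end{enumerate}
\end{corollary}

Weak non-normality at the edge thus has a dynamical meaning: it is the regime in which a barely stable system has bounded transients. At $\tau=0$, part (b) gives $\cG\asymp(N/\log N)^{1/4}$.

The margin in (b) has the same order as the distance from $1+\tau$ to the rightmost eigenvalue. See~\cite{Bender} for the complex elliptic ensemble and~\cite{CESX} for both Ginibre ensembles. Since $\cG=\infty$ when $\mu$ lies to the left of that eigenvalue, only the constant $R_0$ can be improved in these cases.

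\begin{remark}
The constant $K$ has a direct meaning in terms of overlaps. For $\tau=0$ we have $K^2=\mu^2/(\mu^2-1)$. Dubach, Fares and Thomas~\cite{DFT} proved that this is the limiting self-overlap of a complex Ginibre eigenvalue conditioned to lie at a fixed $\mu>1$. At weak non-normality, $K^2\to1+b^2/y$ with $y(y+b^2)=\zeta$, and this $y$ is the maximizer of \eqref{eq:Tarn}. So the amplification is governed by the condition number that an eigenvalue would have at the stability boundary, although no eigenvalue is there. These identifications are not used in the proofs.
\end{remark}

The results do not depend on all-to-all coupling or on Gaussian entries.

\begin{theorem}\label{th:network}
Let $X_{ij}=\sqrt{s_{ij}}\,x_{ij}$, where $(s_{ij})$ is a symmetric stochastic matrix with $s_{ij}\le1/W$ for an integer $W$. Assume one of the following.
\begin{enumerate}
\item[(a)] The matrix $(x_{ij}/\sqrt N)$ is given by \eqref{eq:model}, with arbitrary $\tau=\tau_N\in[0,1]$.
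\item[(b)] The parameter $\tau\in[0,1)$ is fixed and the $x_{ij}$ are real and uniformly sub-Gaussian. The pairs $(x_{ij},x_{ji})$, $i<j$, and the diagonal entries are independent, and the law of each is invariant under an overall change of sign. For $i\ne j$, $\E x_{ij}^2=1$ and $\E x_{ij}x_{ji}=\tau$. If $\tau=0$, then $x_{ij}$ and $x_{ji}$ are independent.
\end{enumerate}
Then Theorem~\ref{th:sharp} holds with $N$ replaced by $W$ in its hypotheses and in $\cN$, and with $\log K$ and $\log\xi$ replaced by $\log(KN/W)$ and $\log(\xi N/W)$. In case (a), Theorem~\ref{th:upper} also holds with this $\cN$ and an additional factor $N/W$ on the right of \eqref{eq:upper}.
\end{theorem}

This covers periodic band matrices and random weights on any $W$-regular graph.

\begin{remark}
We do not prove an upper bound when $\mu$ is exactly the largest real part of an eigenvalue. There, Corollary~\ref{th:edge}(b) gives only a lower bound, by monotonicity. We also do not find the exact limit of $\cG$ when $K$ tends to a constant larger than one, and we do not treat $\tau<0$.
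\end{remark}

The proof writes the moments of the propagator as entries of a non-negative kernel acting on Wick-ordered words. We bound them by an explicit supersolution, built from products of $2\times2$ matrices. Its key property is that all non-planar contractions are dominated by its derivative in one parameter, so a slow drift of that parameter absorbs them.

Several ingredients have well-known relatives. Matrix product weights go back to~\cite{DEHP}, and drifting spectral parameters are used in the method of characteristics~\cite{vSW}. Weighted moment bounds on Fock spaces, for matrices linear in the Gaussians, appear in~\cite{BKNPW}. We also use the Chebyshev expansion of~\cite{FS} and the dimension comparison of~\cite{BvH}.

Section~\ref{sec:wick} introduces the kernel and Section~\ref{sec:super} constructs the supersolution. Section~\ref{sec:moment} derives the moment bound. Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper}, Theorem~\ref{th:sharp} and Corollary~\ref{th:edge} in Section~\ref{sec:lower}, and Theorem~\ref{th:network} in Section~\ref{sec:network}.

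\section{Proofs of the results}

We write $\tr=N^{-1}\Tr$ and $M=e^{tX^*}e^{tX}$. Constants $c,C$ are absolute unless a dependence is indicated. Put
\[
d=w-\tau,\qquad \delta=\mu-1-\tau=(w-1)d/w .
\]
For $w\in(1,2]$ we have
\begin{equation}\label{eq:scales}
\delta\asymp(w-1)d,\qquad K^2\asymp\frac d{w-1},\qquad K^2\delta\asymp d^2 .
\end{equation}

\subsection{Wick representation}\label{sec:wick}

Let $X_+=X$ and $X_-=X^*$. Set $c_{\sigma\sigma}=\tau$ and $c_{\sigma,-\sigma}=1$. Let $\varsigma=1$ in the real case and $\varsigma=0$ in the complex case. Then
\begin{equation}\label{eq:cov}
\E\,(X_\sigma)_{ij}(X_\nu)_{kl}=\frac1N\big(c_{\sigma\nu}\,\delta_{il}\delta_{jk}+\varsigma\, c_{-\sigma,\nu}\,\delta_{ik}\delta_{jl}\big).
\end{equation}

A \emph{word} is a finite sequence of signs, and it also stands for the corresponding product of the matrices $X_\pm$. The word $B^T$ is obtained from $B$ by reversing the order and flipping all signs. A \emph{state} $S=(A;V)$ consists of an open word $A$, possibly empty, and a multiset $V$ of non-empty cyclic words. Let $|S|$ be the total number of letters, and let $\varnothing$ be the state with none. To $S$ we attach the entrywise Wick-ordered matrix
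\[
[S]={:}\,A\prod_{B\in V}\Tr B\,{:}\,.
\]
Thus $[\varnothing]=I$, and $\E[S]=0$ for $S\ne\varnothing$.

Multiplying a Wick product by a Gaussian variable either adds that variable to the product or contracts it with one factor~\cite[Ch.~3]{Janson}. By \eqref{eq:cov}, this gives $X_\sigma[S]=\sum_{S'}\cL_\sigma(S,S')[S']$, where $\cL_\sigma$ is the sum of the following moves. The last four occur once for each position of the contracted letter $\nu$.
\[
\begin{array}{lll}
\text{push}&(A;V)\to(\sigma A;V)&\text{weight }1,\\
\text{pop}&(\nu A;V)\to(A;V)&\text{weight }c_{\sigma\nu},\\
\text{split}&(B\nu B';V)\to(B';V\cup\{B\}),\ B\text{ non-empty}&\text{weight }c_{\sigma\nu}/N,\\
\text{twist}&(B\nu B';V)\to(B^TB';V)&\text{weight }\varsigma c_{-\sigma,\nu}/N,\\
\text{merge}&(A;V\cup\{\nu B\})\to(BA;V)&\text{weight }c_{\sigma\nu}/N,\\
\text{twisted merge}&(A;V\cup\{\nu B\})\to(B^TA;V)&\text{weight }\varsigma c_{-\sigma,\nu}/N.
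\end{array}
\]
A pop is the split with empty $B$, where $\Tr I=N$. Write $\cL_\sigma=\cL^0_\sigma+\Theta_\sigma$, with $\cL_\sigma^0$ consisting of push and pop. Kernels act on functions by $\cL H(S)=\sum_{S'}\cL(S,S')H(S')$.

The normalized trace is represented by a kernel $\cT$. It fixes a state with empty open word, with weight $1$. Otherwise it moves the open word into $V$, with weight $1/N$. Therefore
\begin{equation}\label{eq:rep}
\E(\tr M^p)^r=\Big(\big(e^{t\cL_+}e^{t\cL_-}\big)^p\,\cT\Big)^r(\varnothing,\varnothing).
\end{equation}
This is a power series in $1/N$ with non-negative coefficients. Its constant term is $m_p^r$, where
\[
m_p=\big(e^{t\cL^0_+}e^{t\cL^0_-}\big)^p(\varnothing,\varnothing).
\]

All series below converge absolutely. Indeed, every move except a push lowers $|S|$, so the paths of $k$ moves from a given state have total weight at most $C^kk^{k/2}$, with $C$ depending on the state. Our test functions grow at most exponentially in $|S|$.

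We need one more property of $\cL_\sigma$. Define polynomials $U_m$ and coefficients $q_s(m)$ by
\[
U_{-1}=0,\qquad U_0=1,\qquad xU_m=U_{m+1}+\tau U_{m-1},\qquad e^{sx}=\sum_{m\ge0}q_s(m)U_m(x).
\]
Thus $q_s(m)$ is the exponential generating function of non-negative walks from $0$ to $m$, with weight $\tau$ for each down step. Let $Y_s$ be the walk on $\mathbb Z$ that jumps up at rate $1$ and down at rate $\tau$. The ballot theorem gives
\begin{equation}\label{eq:ballot}
e^{-(1+\tau)s}q_s(m-1)=g_m(s):=\frac ms\,\P(Y_s=m),
\end{equation}
and $g_m$ is the density of the first hitting time of $m$.

\begin{lemma}\label{th:hazard}
The kernel $U_m(\cL_\sigma)$ is the sum over sequences of $m$ moves in which no push is immediately followed by a pop. Moreover, for $t\ge1$ we have entrywise
\begin{equation}\label{eq:hazard}
e^{t\cL_\sigma}\le\gamma_t\int_0^{2t}e^{(1+\tau)(t-s)}e^{s\cL_\sigma}\,ds,\qquad \gamma_t=C\Big(\frac{1-\tau}{\sqrt t}+\frac1t\Big).
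\end{equation}
\end{lemma}

\begin{proof}
A push followed by a pop is $\tau$ times the identity. Hence the sums described satisfy the recurrence for $U_m$. In particular $U_m(\cL_\sigma)\ge0$, and it suffices to show that $g_m(t)\le\gamma_t\int_0^{2t}g_m$.

Suppose $m\le2(1-\tau)t$. Then $g_m(t)\le C(1-\tau)t^{-1/2}$, by the bound on the atoms of a Poisson law. Also $\int_0^{2t}g_m\ge\P(Y_{2t}\ge\E Y_{2t})\ge c$, because $Y_{2t}$ has bounded kurtosis.

Suppose $m>2(1-\tau)t$. We have $g_m(s)=\frac ms\tau^{-m/2}e^{-(1+\tau)s}I_m(2\sqrt\tau s)$, where $I_m$ is the modified Bessel function and $\tau=0$ is understood as a limit. We use Amos' inequality~\cite{Amos} in the form
\[
xI_m'(x)/I_m(x)\ge\sqrt{x^2+(m+1)^2}-1 .
\]
For $s\in[t,2t]$ we have $m\ge(1-\tau)s$, so
\[
s\,\partial_s\log g_m(s)\ge\sqrt{4\tau s^2+m^2}-(1+\tau)s-2\ge-2 .
\]
Hence $\int_t^{2t}g_m\ge tg_m(t)/4$.
\end{proof}

\subsection{A supersolution}\label{sec:super}

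For $w>1$ define $\theta>0$ by $\mu(w)=(1+\tau)\cosh\theta$. A direct calculation gives
\begin{equation}\label{eq:ident}
K\sinh\theta=w-\tau\cosh\theta=\frac{w^2-\tau^2}{(1+\tau)w},\qquad \frac{\tau\sinh\theta}K=w-\cosh\theta .
\end{equation}
We use $2\times2$ matrices indexed by $(+,-)$:
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Gamma=e^{\theta J},\qquad D_\nu=\begin{pmatrix}c_{+\nu}&0\\0&c_{-\nu}\end{pmatrix},\qquad \Omega=\begin{pmatrix}\tau/K\\1\end{pmatrix}.
\]
By \eqref{eq:ident}, the vector $\omega=\Gamma\Omega$ equals $w\,(1/K,1)^T$ and satisfies $\Gamma D_+\omega=w\omega$. For a word $B=\nu_1\cdots\nu_m$ put $P_B=\Gamma D_{\nu_1}\cdots\Gamma D_{\nu_m}$, and define
\begin{equation}\label{eq:h}
h_\sigma(A;V)=(P_A\omega)_\sigma\prod_{B\in V}\Tr P_B .
\end{equation}

Now fix $w$. For $a\ge0$, evaluate all these matrices at $we^a$ and set
\[
H^a_\sigma(S)=e^{a|S|}h_\sigma(S),\qquad \ell^a(A;V)=\mathbf 1_{\{A\text{ empty}\}}\,e^{a|S|}\prod_{B\in V}\Tr P_B .
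\]
Both are non-decreasing in $a$, because $\theta$ and $1/K$ are non-decreasing in $w$.

\begin{lemma}\label{th:super}
With $K=K(w)$, for all $a\ge0$ we have
\begin{align}
H^a_{-\sigma}\le KH^a_\sigma,\qquad \cT\ell^a&\le\ell^a+\frac{2K^2}NH_-^a,\label{eq:S1}\\
\cL^0_\sigma H^a_\sigma+\mathbf 1_{\{\sigma=-\}}e^{-a}\ell^a&\le\mu(we^{2a})\,H^a_\sigma,\label{eq:S2}\\
\Theta_\sigma H^a_\sigma&\le\frac6N\,\partial_aH^a_\sigma.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
Within the proof, $w$, $\theta$ and $K$ denote the values at the shifted parameter $we^a$. This only lowers $K$.

\emph{An invariant cone.} Let $\cC$ be the set of positive vectors $u$ with $1/K\le u_-/u_+\le K$. The matrices $\Gamma D_-$, $\Gamma$, $\Gamma D_+$ act on the ratio $u_-/u_+$ by non-decreasing maps, listed here from smallest to largest. The largest fixes $K$ and, by symmetry, the smallest fixes $1/K$. So all three preserve $\cC$, and $P_B\omega\in\cC$ for every word $B$. This gives the first bound in \eqref{eq:S1}.

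Let $Q$ be any product of these matrices. Since $Q(1,K)^T\in\cC$, we have
\begin{equation}\label{eq:cone}
Q_{--}\le Q_{++}+KQ_{+-},
\end{equation}
and the same holds with the signs exchanged. In particular,
\[
\Tr P_A\le2(P_A)_{--}+K(P_A)_{-+}\le2K^2(P_A\omega)_- .
\]
This gives the second bound in \eqref{eq:S1}.

\emph{Push and pop.} The factors coming from $V$ are unchanged, so we omit them. Write $u=P_A\omega=\Gamma v$. If $A$ is non-empty, the pop contributes $v_\sigma$ to $\cL^0_\sigma h_\sigma$. If $A$ is empty, there is no pop and $v=\Omega$, where $\Omega_-=1$. The push contributes
\[
f=\tau u_\sigma\cosh\theta+u_{-\sigma}\sinh\theta\le wu_\sigma,
\]
by \eqref{eq:ident} and $u\in\cC$. Since $v_\sigma=u_\sigma\cosh\theta-u_{-\sigma}\sinh\theta$, we have $f+v_\sigma=\mu(w)u_\sigma$. Hence
\[
e^af+e^{-a}v_\sigma\le\big(e^aw+e^{-a}\tau/w\big)u_\sigma,
\]
which is \eqref{eq:S2}.

\emph{The other moves.} We take $\sigma=+$. The argument uses only $\omega\in\cC$, so it applies equally to $\sigma=-$. Fix a letter $\nu$ of $S$. In \eqref{eq:h}, the matrix $D_\nu$ has a factor $\Gamma$ on each side. Let $h^L$ and $h^R$ be obtained from $h=h_+$ by replacing the left or the right one by $\partial_\theta\Gamma=J\Gamma=\Gamma J$.

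Let $B$ be the word in the table of moves, and put $Q=P_B\Gamma$. Entrywise,
\[
P_B\le Q,\qquad P_{B^T}\le P_{B^T}\Gamma=JQ^TJ .
\]
We omit the unchanged factors and the common weight $1/N$.

Suppose first that the open word is $B\nu B'$. With $u=P_{B'}\omega\in\cC$,
\begin{align*}
h&=c_{+\nu}Q_{++}u_++c_{-\nu}Q_{+-}u_-,\\
h^L&=c_{+\nu}Q_{+-}u_++c_{-\nu}Q_{++}u_-,\\
h^R&=c_{+\nu}Q_{++}u_-+c_{-\nu}Q_{+-}u_+.
\end{align*}
By \eqref{eq:cone}, the split contributes at most
\[
c_{+\nu}u_+\Tr Q\le c_{+\nu}u_+(2Q_{++}+KQ_{+-})\le2h+Kh^L .
\]
By \eqref{eq:cone} and $u_+\le Ku_-$, the twist contributes at most
\[
c_{-\nu}(Q_{--}u_++Q_{+-}u_-)\le c_{-\nu}(KQ_{++}u_-+KQ_{+-}u_++Q_{+-}u_-)\le Kh^L+Kh^R+h .
\]

Suppose next that the letter lies in a cyclic word $\nu B$. With $u=P_A\omega\in\cC$,
\[
h=(c_{+\nu}Q_{++}+c_{-\nu}Q_{--})u_+,\qquad h^L\ge c_{+\nu}Q_{+-}u_+,\qquad h^R\ge c_{-\nu}Q_{+-}u_+ .
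\]
The merge contributes at most $c_{+\nu}(Q_{++}u_++Q_{+-}u_-)\le h+Kh^L$. The twisted merge contributes at most $c_{-\nu}(Q_{--}u_++Q_{+-}u_-)\le h+Kh^R$.

Each letter therefore contributes at most $3h+2Kh^L+Kh^R$. Each factor $\Gamma$ is the left neighbour of at most one letter, and the right neighbour of at most one. Summing over letters gives
\[
N\Theta_+h\le3|S|h+3Kh',
\]
where $h'$ is the derivative in $\theta$ with $\Omega$ held fixed. By \eqref{eq:ident},
\[
K\frac{dw}{d\theta}=\frac{w(w^2-\tau^2)}{w^2-\tau}\le2w .
\]
As $\Omega$ is non-decreasing in $w$, we get $Kh'\le2w\partial_wh$. Finally, these moves lower $|S|$, and $\partial_aH^a=e^{a|S|}(|S|h+w\partial_wh)$. This proves \eqref{eq:S3}.
\end{proof}

\subsection{The moment bound}\label{sec:moment}

\begin{proposition}\label{th:moment}
There is $c_0>0$ with the following property. Let $w\in(1,2]$ and let $p\ge1$ be an integer with $pt\le c_0N(w-1)$. If $r=1$ and $t>0$, or if $r=2$ and $t\ge1$, then
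\begin{equation}\label{eq:moment}
\big(\E(\tr M^p)^r\big)^{1/r}\le C\,t^{-3/2}K^{2p}\exp\Big(2pt\mu+Ct\delta+\frac{Cp^2t^2d}N\Big).
\end{equation}
\end{proposition}

The factor $t^{-3/2}$ is needed to avoid a loss of $\log N$ at weak non-normality, and again in the lower bound. It comes from the first and last exponentials in each trace.

\begin{proof}
Put $\epsilon=6t/N$, $a_0=8p\epsilon$, $\bar w=we^{2a_0}$ and $\bar\mu=\mu(\bar w)$. For small $c_0$ we have $\bar w-1\le2(w-1)$. Hence
\begin{equation}\label{eq:bar}
K(\bar w)\asymp K,\qquad \bar w-\tau/\bar w\le Cd,\qquad \bar\mu-1-\tau\le C\delta,\qquad \bar\mu-\mu\le Cptd/N .
\end{equation}
All upper indices below lie in $[0,a_0]$.

Differentiate $e^{-\bar\mu s'}e^{s'\cL_\sigma}H_\sigma^{a+6(s-s')/N}$ in $s'$, apply \eqref{eq:S2} and \eqref{eq:S3}, and integrate over $[0,s]$. This gives
\begin{equation}\label{eq:flow}
e^{-\bar\mu s}e^{s\cL_\sigma}H^a_\sigma+\mathbf 1_{\{\sigma=-\}}e^{-a_0}\int_0^se^{-\bar\mu s'}e^{s'\cL_-}\ell^a\,ds'\le H_\sigma^{a+6s/N}.
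\end{equation}
Since $\mathbf 1_\varnothing\le H^0_-$, equations \eqref{eq:rep}, \eqref{eq:S1} and \eqref{eq:flow} already yield $\E\tr M^p\le CK^{2p}e^{2pt\bar\mu}$. This settles the case $t<1$. From now on $t\ge1$. By \eqref{eq:scales},
\begin{equation}\label{eq:dt}
d+t^{-1/2}\le CKt^{-1/2}e^{t\delta}.
\end{equation}

\emph{The last exponential.} Split $\cT\ell^a$ by \eqref{eq:S1}. For the term $\ell^a$, use \eqref{eq:hazard} and the integral in \eqref{eq:flow} with $s=2t$. For the other term, use \eqref{eq:flow} with $s=t$. We obtain
\begin{equation}\label{eq:last}
e^{t\cL_-}\cT\ell^a\le C\Big(\gamma_te^{Ct\delta}+\frac{K^2}N\Big)e^{\bar\mu t}H_-^{a+2\epsilon}\le\frac{CK}t\,e^{Ct\delta+\bar\mu t}H_-^{a+2\epsilon}.
\end{equation}
The second step uses \eqref{eq:dt} and $Kt\le c_0NK(w-1)\le CN$.

\emph{The first exponential.} Let $S=(A;V)$ with $A$ empty. The kernel $e^{s\cL^0_+}$ takes $S$ to $(+^m;V)$ with weight $q_s(m)$. Since $\omega$ is an eigenvector of $\Gamma D_+$, we have $H_+^a(+^m;V)\le\bar w^{m+1}\ell^a(S)/K(\bar w)$.

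Let $\bar Y$ be the walk with rates $\bar w$ and $\tau/\bar w$. By \eqref{eq:ballot},
\[
\sum_mq_s(m)\bar w^{m+1}=e^{\bar\mu s}\,\frac{\E\max(\bar Y_s,0)}s\le Ce^{\bar\mu s}(d+s^{-1/2}).
\]
Therefore
\begin{equation}\label{eq:planarfirst}
e^{s\cL^0_+}H^a_+(S)\le CK^{-1}(d+s^{-1/2})e^{\bar\mu s}\ell^a(S).
\end{equation}
Averaging \eqref{eq:S3} over an interval of length $\epsilon$ and using monotonicity gives $\Theta_+H_+^{a}\le t^{-1}H_+^{a+\epsilon}$. Now apply Duhamel's formula, \eqref{eq:flow}, \eqref{eq:planarfirst} and \eqref{eq:dt}. At the state $S$,
\begin{equation}\label{eq:first}
\begin{aligned}
e^{t\cL_+}H^a_+&=e^{t\cL_+^0}H_+^a+\int_0^te^{s\cL_+^0}\,\Theta_+\,e^{(t-s)\cL_+}H_+^a\,ds\\
&\le e^{t\cL_+^0}H_+^{a}+\frac1t\int_0^te^{\bar\mu(t-s)}e^{s\cL^0_+}H_+^{a+2\epsilon}\,ds\ \le\ Ct^{-1/2}e^{t\delta+\bar\mu t}\,\ell^{a+2\epsilon}.
\end{aligned}
\end{equation}

Use \eqref{eq:flow} for the $2p-2$ middle exponentials, and \eqref{eq:S1} for the $2p-1$ changes of sign. Together with \eqref{eq:last} and \eqref{eq:first}, this shows that on states with empty open word
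\[
\big(e^{t\cL_+}e^{t\cL_-}\big)^p\cT\ell^a\le Ct^{-3/2}K^{2p}e^{Ct\delta+2pt\bar\mu}\,\ell^{a+4p\epsilon}.
\]
Apply this $r$ times in \eqref{eq:rep}, starting from $\mathbf 1_\varnothing\le\ell^0$. Since $\ell^a(\varnothing)=1$, the claim follows from \eqref{eq:bar}.
\end{proof}

\subsection{The upper bound at all times}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $G_t=\|e^{t(X-\mu)}\|$ and $x=t\delta$. We may assume that $\eta\le1/2$. We may also assume $\cN\ge C_\eta(1+\log K)$ with a large $C_\eta$, since otherwise \eqref{eq:upper} is trivial.

\emph{A single time.} By \eqref{eq:scales},
\[
Nt^{-3/2}\asymp\cN Kx^{-3/2},\qquad t^2d/N\asymp x^2/\cN,\qquad N(w-1)/t\asymp\cN/x .
\]
Let $\gamma\in(0,1]$. Apply Markov's inequality to $\|e^{tX}\|^{2p}\le N\tr M^p$, and use \eqref{eq:moment} with $p=\lfloor c_1\gamma\cN/x\rfloor$ for a small constant $c_1$. We get
\begin{equation}\label{eq:single}
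\P\big(G_t>Ke^{\gamma x}\big)\le C\cN Kx^{-3/2}e^{-c\gamma^2\cN}\qquad\text{for }x\le c\gamma^2\cN .
\end{equation}
Use this with $\gamma=\eta/2$ at the parameter $w'=1+(1-\eta)(w-1)$. The corresponding quantities satisfy $K'\le K/(1-\eta)$, $c\delta\le\delta'\le(1-\eta)\delta$ and $\cN'\asymp\cN$. Hence
\begin{equation}\label{eq:decay}
\P\Big(G_t>\frac{Ke^{-\eta x/2}}{1-\eta}\Big)\le C\cN Kx^{-3/2}e^{-c_\eta\cN}\qquad\text{for }x\le c_\eta\cN .
\end{equation}

\emph{Short times.} Let $s_0=\kappa/d^2$, where $\kappa<1$ will be chosen small. Consider a dyadic time $s=2^{-j}s_0\ge\kappa^{1/3}$ with $j\ge0$, and put $v=sd^2=2^{-j}\kappa$. If such a time exists, then $d\le\kappa^{1/3}\le s$, so $w_s=1+dv^{-1/3}\le2$. At the parameter $w_s$,
\[
K_s^2\le1+v^{1/3},\qquad s\delta_s\asymp v^{1/3},\qquad \cN_s\asymp Nd^3/v\ge\cN/v .
\]
By \eqref{eq:single} with $\gamma=1$, we have $G_s\le\exp(Cv^{1/3})$ outside an event of probability $Ce^{-c\cN/v}$.

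Every $s\le s_0$ is a sum of distinct dyadic times of this kind and a remainder of size at most $2\kappa^{1/3}$. For the remainder we use the standard bound $\P(\|X\|>C)\le Ce^{-cN}$. Submultiplicativity now gives, for small enough $\kappa=\kappa(\eta)$,
\begin{equation}\label{eq:short}
\sup_{s\le s_0}G_s\le e^{C\kappa^{1/3}}\le1+\eta
\end{equation}
outside an event of probability $Ce^{-c\cN}$.

\emph{All times.} Apply \eqref{eq:decay} at the times $s_0,2s_0,\dots,t_1$, where $t_1$ is the last multiple of $s_0$ with $t_1\delta\le c_\eta\cN$. Since $s_0\delta\asymp\kappa/K^2$, the total failure probability is at most $C_\eta\cN^2K^6e^{-c_\eta\cN}$.

On the remaining event, \eqref{eq:short} gives $G_t\le\frac{1+\eta}{1-\eta}K$ for all $t\le t_1$. Moreover, $G_{t_1}\le2Ke^{-c_\eta\cN}\le1$. By submultiplicativity, the bound extends to all $t\ge0$. Rescaling $\eta$ completes the proof.
\end{proof}

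\subsection{The lower bound}\label{sec:lower}

Put $\Lambda=(1+\tau)\,\xi\,e^{2(1+\tau)t}$, where $\xi=(1-\tau)^2t$.

\begin{lemma}\label{th:planar}
For fixed $p\ge2$ and $\xi\to\infty$,
\begin{equation}\label{eq:planar}
m_p\ge(1-o(1))\,\frac{p^{p-3/2}}{2\sqrt\pi\,p!}\,\frac{\Lambda^p}{((1+\tau)t)^{3/2}} .
\end{equation}
In particular, $m_p\ge c\,p^{-2}e^p\,t^{-3/2}\Lambda^p$ for large $\xi$.
\end{lemma}

\begin{proof}
Expand each of the $2p$ exponentials in $m_p$ in the polynomials $U_m$. Sequences of pushes and pops correspond to non-crossing pairings of $2p$ consecutive blocks of letters. By Lemma~\ref{th:hazard}, no pair lies inside a block. Such a pairing is determined by the numbers $n_{ij}$ of pairs between blocks $i$ and $j$. Thus
\begin{equation}\label{eq:chords}
m_p=\sum_{(n_{ij})}\ \prod_{\substack{i<j\\ j-i\text{ even}}}\tau^{n_{ij}}\ \prod_{i=1}^{2p}q_t\Big(\sum_jn_{ij}\Big),
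\end{equation}
where the sum is over arrays whose support is a non-crossing set of chords of a convex $2p$-gon.

A maximal non-crossing set of chords joining vertices of opposite parity is a quadrangulation $\mathcal Q$. It has $3p-2$ edges, including the sides, and $p-1$ faces. Prescribe degrees $k_i=\sum_jn_{ij}$ that are \emph{balanced}, meaning that the sums over odd and over even $i$ agree. Integer arrays on $\mathcal Q$ with these degrees are parametrized by their values on the $p-1$ edges outside a spanning tree. Every edge lies on an even cycle, so every $n_{ij}$ is a non-constant affine function of these coordinates.

Consequently, if $k_i/k\to1$ for all $i$ and $k\to\infty$, there are $(v_{\mathcal Q}+o(1))k^{p-1}$ positive arrays on $\mathcal Q$, where $v_{\mathcal Q}$ is the volume of a fixed polytope. There are only $O(k^{p-2})$ non-negative arrays with a zero entry. When all $k_i=k$, the number of non-crossing pairings that join only blocks of opposite parity is the Fuss--Catalan number $\frac1{pk+1}\binom{p(k+1)}p$~\cite{Oravecz,KS}. Comparing leading terms gives
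\[
\sum_{\mathcal Q}v_{\mathcal Q}=\frac{p^{p-1}}{p!}.
\]

Now take $k=(1-\tau)t$, so that $(1-\tau)^{-1}\ll\sqrt t\ll k$, and fix a large $R$. In \eqref{eq:chords} we keep only the following arrays. Start with a positive array on some $\mathcal Q$, with $|k_i-k|\le R\sqrt t$. In each face, add at most one of the two diagonals, with multiplicity at most $R/(1-\tau)$. The resulting arrays are distinct. The powers of $\tau$ sum to at least $(1-2e^{-R})\frac{1+\tau}{1-\tau}$ per face.

The diagonals change each degree by $o(\sqrt t)$. By \eqref{eq:ballot} and the local central limit theorem, the $i$th factor $q_t$ is therefore
\[
(1+o(1))(1-\tau)e^{(1+\tau)t}\varphi(k_i),
\]
where $\varphi$ is the Gaussian density with mean $k$ and variance $(1+\tau)t$. The sum of $\prod_i\varphi(k_i)$ over the balanced degrees is a Riemann sum. As $R\to\infty$, it is asymptotic to $(4\pi p(1+\tau)t)^{-1/2}$. Collecting the factors,
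\[
m_p\ge(1-o(1))\,\frac{p^{p-1}}{p!}\,k^{p-1}\Big(\frac{1+\tau}{1-\tau}\Big)^{p-1}\frac{(1-\tau)^{2p}e^{2p(1+\tau)t}}{\sqrt{4\pi p(1+\tau)t}},
\]
which is \eqref{eq:planar}. The last claim follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Relate $t$ and $w$ by $2t\delta=1$. Then $\xi\to\infty$ if and only if $K\to\infty$, and in that case
\begin{equation}\label{eq:dict}
w-1\sim\frac1{2(1-\tau)t},\qquad K^2\sim(1+\tau)\xi,\qquad K^2e^{2t\mu}\sim e\Lambda,\qquad \cN\sim\frac N{4(1-\tau)t^2}.
\end{equation}
Since $\|e^{tX}\|\le\cG(\mu)e^{t\mu}$, both upper bounds follow from Theorem~\ref{th:upper}. For both lower bounds, it suffices to prove that $\|e^{tX}\|^2\ge(e-o(1))\Lambda$ in probability when $(1-\tau)t^2=o(N)$.

Fix $p\ge2$, and let $n_0=\lceil C_p(1-\tau)t^2\rceil=o(N)$ with a large $C_p$. Write $\E_{n_0}$ for the expectation in the ensemble of size $n_0$. Proposition~\ref{th:moment} applies at this size. Together with Lemma~\ref{th:planar}, it gives for $r=1,2$
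\[
\E_{n_0}(\tr M^p)^r\le C_p'\big(t^{-3/2}\Lambda^p\big)^r\le C_p''\,m_p^r .
\]
The series \eqref{eq:rep} in $1/N$ has non-negative coefficients and constant term $m_p^r$. Hence
\begin{equation}\label{eq:var}
0\le\E(\tr M^p)^r-m_p^r\le\frac{n_0}N\,\E_{n_0}(\tr M^p)^r=o(m_p^r).
\end{equation}
So $\tr M^p/m_p\to1$ in probability.

Proposition~\ref{th:moment} also gives $\E\tr M\le Ct^{-3/2}\Lambda$. By Markov's inequality, for any $\eta>0$ we have, with probability at least $1-\eta-o(1)$,
\[
\|e^{tX}\|^{2(p-1)}\ge\frac{\tr M^p}{\tr M}\ge c\,\eta\,p^{-2}e^p\Lambda^{p-1}.
\]
Taking $p$ large proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:edge}]
In (a) we have $w-1\sim yN^{-1/3}$, so $K^2\to1+b^2/y$ and $\cN\to y\zeta$. Apply Theorem~\ref{th:upper}. In (b) we have
\[
w-1\sim R\sqrt{\frac{\log b}{N(1-\tau)}},\qquad K^2\sim\frac{(1+\tau)b^3}{2R\sqrt{\log b}},\qquad \cN\sim R^2\log b .
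\]
For large $R$, the right side of \eqref{eq:upper} tends to zero. The lower bound in Theorem~\ref{th:sharp}(i) applies because $K\to\infty$ and $\cN\to\infty$.
\end{proof}

\subsection{Networks and non-Gaussian entries}\label{sec:network}

\begin{proof}[Proof of Theorem~\ref{th:network}]
Consider a product of $r$ normalized traces of words, with $2n$ letters in total. We repeatedly use the following estimate. Take a multigraph with $n$ edges, $v$ vertices and $r'\le r$ components, and put $\chi=n+r-v$. Sum over the labels along a spanning forest, and bound the other edges by $1/W$. Since $W\le N$, this gives
\begin{equation}\label{eq:graph}
N^{-r}\sum_{\text{labels}}\ \prod_{\text{edges }ij}s_{ij}\le N^{r'-r}W^{-(n-v+r')}\le W^{-\chi}.
\end{equation}
If $\chi=0$, the graph is a forest with $r$ components and the left side equals $1$.

(a) Each Wick pairing produces such a multigraph, with a non-negative coefficient. In the ensemble \eqref{eq:model} of size $W$, its weight is exactly $W^{-\chi}$. Hence
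\[
m_p^r\le\E(\tr M^p)^r\le\E_W(\tr M^p)^r .
\]
The same comparison for $\tr(X^*X)^W$ gives $\P(\|X\|>C)\le Ne^{-cW}$. The proofs in Sections~\ref{sec:upper} and~\ref{sec:lower} now apply with $W$ in place of $N$. The only change is the additional factor $N/W$ arising from $\|e^{tX}\|^{2p}\le N\tr M^p$.

(b) Constants may now depend on $\tau$ and on the sub-Gaussian bound. Let $(g,g')$ be centred Gaussian with unit variances and covariance $\tau$. There is $L\ge1$ such that
\[
|\E x_{ij}^kx_{ji}^l|\le L^{m-1}\,\E g^kg'^l\qquad(i\ne j,\ k+l=2m).
\]
For $m=1$ the moments agree. For $m\ge2$, the bound follows from $\E g^kg'^l\ge\tau^m(2m-1)!!$ if $\tau>0$, and from independence if $\tau=0$. Diagonal moments of order $2m$ are at most $L^m$ times the Gaussian ones. All moments of odd total order vanish.

Expand the traces and group the terms by their \emph{shape}, that is, by the partition of the indices into $v$ classes of equal values. In a contributing shape, every unordered pair of classes is used an even number of times. At least $v-r$ distinct pairs of different classes occur, so the total power of $L$ is at most $\chi$. Let $\mathfrak g\ge0$ be the product of the Gaussian moments for the shape. By \eqref{eq:graph}, the shape contributes at most $(L/W)^\chi\mathfrak g$ in absolute value. In the Gaussian ensemble of size $n_0\ge2v$, it contributes
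\begin{equation}\label{eq:shape}
n_0^{-\chi}\,\mathfrak g\prod_{j<v}(1-j/n_0)\ge e^{-v^2/n_0}\,n_0^{-\chi}\,\mathfrak g .
\end{equation}
Take $n_0=\lfloor W/L\rfloor$. For $n\le cW$, every such moment is then at most $e^{C(n+2)^2/W}$ times the Gaussian moment at size $n_0$. In particular, $\P(\|X\|>C_1)\le Ne^{-cW}$, which tends to zero under our hypotheses.

On the event $\|X\|\le C_1$, the propagator differs from $\tilde F=\sum_{k\le Rt}(tX)^k/k!$ by at most $e^{-t}$, for a large constant $R$. Put $\tilde M=\tilde F^*\tilde F$. The words in $\tr\tilde M^p$ have at most $2Rpt$ letters, and $d\ge1-\tau$ is bounded below. So the loss $e^{C(n+2)^2/W}$ is absorbed by the constants in \eqref{eq:moment}, and \eqref{eq:moment} holds for $\tilde M$ with $W$ in place of $N$.

The argument of Section~\ref{sec:upper} then gives the upper bounds. The truncation error is negligible because $K\to\infty$. The step \eqref{eq:short} needs only $\|X\|\le C_1$, because $s_0\le\kappa^{1/3}$ for small $\kappa$.

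For the lower bounds, fix $p$ and recall that $t^2=o(W)$. A word with $k$ letters has at most $2^k$ non-crossing pairings. So for large $R=R(p)$, the truncation changes $m_p$ by at most $1$.

Shapes with $\chi=0$ involve only second moments. Requiring distinct labels multiplies their weight by $1-O(v^2/W)=1-o(1)$. They therefore contribute $(1+o(1))m_p^r$ to $\E(\tr\tilde M^p)^r$. For the shapes with $\chi\ge1$, use \eqref{eq:shape} with $n_0=\lceil C_pt^2\rceil$. Their total contribution is at most
\[
C_p'\,\frac{Ln_0}W\,\E_{n_0}(\tr M^p)^r=o(m_p^r)
\]
in absolute value. This replaces \eqref{eq:var}. The same comparison gives $\E\tr\tilde M\le Ct^{-3/2}\Lambda$, and the proof concludes as in Section~\ref{sec:lower}.
\end{proof}

\end{document}
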